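# A short proof of Blum's theorem on divisors computing minimal log discrepancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum proved that a divisor computing a minimal log discrepancy at a point of a smooth surface also computes a log canonical threshold. We give a one-page proof. It rests on two observations: the form $\frac{df}{f}\wedge\frac{dg}{g}$ has at most simple poles, and the operator $y\partial_y-j$ kills the monomial $x^iy^j$. The same argument gives Kawakita's stronger theorem and a sharp quantitative form of both results.

## 1. Introduction

Let $X$ be a smooth surface over an algebraically closed field $k$ of characteristic zero. Let $P\in X$ be a closed point with local ring $(R,\mathfrak m)$. A *divisor over $P$* is a prime divisor over $X$ with centre $P$.

For a prime divisor $E$ over $X$, put $A_E=k_E+1$, where $k_E$ is the coefficient of $E$ in the relative canonical divisor. For a nonzero ideal $\mathfrak a\subseteq\mathcal O_X$ and a real number $\lambda\ge0$, put
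$$
a_E=a_E(X,\mathfrak a^\lambda)=A_E-\lambda\operatorname{ord}_E(\mathfrak a),
\qquad
\operatorname{mld}_P(X,\mathfrak a^\lambda)=\inf_{E\text{ over }P}a_E .
$$
The log canonical threshold of a nonzero proper ideal $\mathfrak b$ is
$$
\operatorname{lct}(\mathfrak b)=\inf_E \frac{A_E}{\operatorname{ord}_E(\mathfrak b)},
$$
where $E$ runs over all divisors over $X$ with $\operatorname{ord}_E(\mathfrak b)>0$. A divisor *computes* one of these invariants if it attains the infimum.

**Theorem** (Blum [B, Theorem 1.2]). *If a divisor $E$ over $P$ computes $\operatorname{mld}_P(X,\mathfrak a^\lambda)$, then $E$ computes $\operatorname{lct}(\mathfrak b)$ for some nonzero ideal $\mathfrak b$ on $X$.*

### Previous proofs

Blum's proof uses asymptotic log canonical thresholds of graded sequences of ideals, finite generation of these sequences, and Lipman's theory of rational surface singularities.

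The simplest earlier proof that I know is Kawakita's [Ka]. He proved independently the stronger statement that $E$ is obtained by a weighted blow-up. This extends a theorem on thresholds of plane curves that goes back to Varchenko [KSC, Theorem 6.40].

Kawakita chooses coordinates of maximal order along $E$, using Zariski's subspace theorem, and forms the associated weighted blow-up. He locates the centre of $E$ on it and applies inversion of adjunction to the weak transform of $\mathfrak a$. He then computes the restriction of a general member to the exceptional curve.

Ishii [I] treated positive characteristic, again using inversion of adjunction. Liu and Xie [LX] settled the question for all log canonical surface germs. They quote Kawakita's theorem for the smooth case.

### What is new

By *coordinates* we mean a pair of generators $x,y$ of $\mathfrak m$. Put
$$
\delta(E)=\min_{x,y}\bigl(A_E-\operatorname{ord}_E(xy)\bigr).
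$$
We show that this is a nonnegative integer. Whenever $\operatorname{mld}_P(X,\mathfrak a^\lambda)\ge 0$, we prove that **every** divisor $E$ over $P$ satisfies
$$
a_E(X,\mathfrak a^\lambda)\ \ge\ \operatorname{mld}_P(X,\mathfrak a^\lambda)+\frac{\delta(E)}{6}. \tag{$*$}
$$
The Theorem follows at once, with $\mathfrak b=(xy)+\mathfrak m^{A_E}$. The constant $1/6$ is sharp. To my knowledge, $(*)$ has not been stated before.

The main contribution is the proof, which is a computation with a single power series. It uses no inversion of adjunction, subspace theorem, weak transforms, intersection theory, log resolutions or finite generation. No result from the cited papers is needed.

Three ideas are borrowed.

- Choosing extremal coordinates, comparing $E$ with a monomial divisor, and using $1/p+1/q<1$ all follow Kawakita.
- Bounding cancellation in a polynomial by differentiating it, with the loss measured by a differential form, is the idea behind the Shestakov–Umirbaev inequality for polynomial automorphisms [SU, Ku, V].
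- Removing monomials one at a time with an Euler operator is a classical device, familiar from proofs of Descartes' rule of signs.

## 2. Conventions

Given coordinates $x,y$, we expand elements of $R$ in $\widehat R=k[[x,y]]$. The form $dx\wedge dy$ generates the canonical sheaf at $P$. So, by definition,
$$
A_E=1+\operatorname{ord}_E(dx\wedge dy)
$$
for every divisor $E$ over $P$. We use two textbook facts, and recall their proofs for completeness.

**(a)** *For coprime positive integers $p,q$, there is a "monomial" divisor $F$ over $P$ with*
$$
\operatorname{ord}_F\Bigl(\sum c_{ij}x^iy^j\Bigr)=\min\{pi+qj: c_{ij}\neq0\},\qquad A_F=p+q .
$$
For $p=q=1$, blow up $P$. For $p<q$, blow up $P$ and use induction on $p+q$, with coordinates $(x,y/x)$ and weights $(p,q-p)$. Each monomial keeps its weight, and $dx\wedge dy=x\,dx\wedge d(y/x)$. The case $p>q$ is symmetric.

**(b)** *If $\operatorname{mld}_P(X,\mathfrak a^\lambda)$ is finite, then it is nonnegative.*

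Suppose that $a_G<0$ for some $G$ over $P$. At a general point of $G$, take coordinates $(t,u)$ with $G=\{t=0\}$. The monomial divisor with weights $(n,1)$ has log discrepancy at most $na_G+1$, which tends to $-\infty$.

## 3. The proof

Let $E$ be any divisor over $P$, and write $v=\operatorname{ord}_E$.

### Step 1. An Euler operator lowers $v$ by at most $\delta$

Take any coordinates $x,y$, and put
$$
\delta=A_E-v(xy),\qquad \theta=y\,\frac{\partial}{\partial y}.
$$
Let $t$ be a uniformizer at the generic point of $E$. For $0\ne f\in R$, the form $df/f$ is $v(f)\,dt/t$ plus a form that is regular at that point. Since $dt\wedge dt=0$, the left side of
$$
\frac{dx}{x}\wedge\frac{df}{f}=\frac{\theta f}{f}\cdot\frac{dx\wedge dy}{xy}
$$
has order at least $-1$ along $E$. The right side has order $v(\theta f)-v(f)+\delta-1$. Hence $v(\theta f)\ge v(f)-\delta$. Taking $f=y$ gives $\delta\geq0$, that is,
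$$
A_E\ge \operatorname{ord}_E(xy). \tag{1}
$$
It follows that
$$
v\bigl((\theta-c)f\bigr)\ge v(f)-\delta\qquad\text{for all } f\in R,\ c\in k. \tag{2}
$$

### Step 2. Comparison with a monomial valuation

By (1), we can choose coordinates for which the integer $\delta$ is minimal, so that $\delta=\delta(E)$. Write $v(x)=dp$ and $v(y)=dq$ with $p,q$ coprime. We may assume $p\le q$. Let $F$ be the divisor in (a), and put
$$
w=d\operatorname{ord}_F,\qquad s=d(p+q)=A_E-\delta .
$$

**Claim.** *For every nonzero $f\in R$,*
$$
w(f)\ \le\ v(f)\ \le\ w(f)+\frac{5\delta}{6}\cdot\frac{w(f)}{s}. \tag{3}
$$

*Proof.* The valuations $v$ and $w$ agree on monomials. Modulo any power of $\mathfrak m$, the element $f$ is a polynomial in $x,y$. This gives $w(f)\le v(f)$.

Let $f_0$ be the initial form of $f$, meaning the sum of its terms of weight $w(f)$. Then $v(f-f_0)\ge w(f-f_0)>w(f)$, so
$$
v(f_0)=w(f)\quad\Longrightarrow\quad v(f)=w(f). \tag{4}
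$$

*Case $p=1$.* Here $f_0$ is a power of $x$ times a polynomial in $y/x^q$, so it factors as
$$
f_0=c\,x^i\prod_l(y-c_lx^q),\qquad c\in k^\times,\ c_l\in k .
$$
Each pair $(x,\,y-c_lx^q)$ is a system of coordinates. Minimality of $\delta$ therefore forces $v(y-c_lx^q)=dq$. Thus $v(f_0)=w(f)$, and (4) gives $v(f)=w(f)$.

*Case $2\le p<q$.* Let $j_0<\dots<j_r$ be the exponents of $y$ in the monomials of $f_0$, and put
$$
g=(\theta-j_1)\cdots(\theta-j_r)f .
$$
This operator multiplies $x^iy^j$ by $(j-j_1)\cdots(j-j_r)$. Since $\operatorname{char}k=0$, it kills every term of $f_0$ except exactly one. So the initial form of $g$ is a single term of weight $w(f)$, and $v(g)=w(f)$ by (4). Applying (2) $r$ times gives
$$
v(f)\le w(f)+r\delta .
$$

It remains to bound $r$. The value $pi+qj$ is the same for all monomials of $f_0$, so the $j_l$ are congruent modulo $p$. Hence $j_r\ge rp$ and $w(f)\ge dq\,j_r\ge r\,dpq$. Therefore
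$$
r\le\frac{w(f)}{dpq}=\Bigl(\frac1p+\frac1q\Bigr)\frac{w(f)}{s}\le\frac56\cdot\frac{w(f)}{s}.\qquad\square
$$

### Step 3. Conclusion

Assume that $\mu=\operatorname{mld}_P(X,\mathfrak a^\lambda)\ge0$. Then
$$
s-\lambda w(\mathfrak a)=d\,a_F\ge\mu\ge0 .
$$
Apply (3) to an element $f\in\mathfrak aR$ with $w(f)=w(\mathfrak a)$. We get
$$
a_E=s+\delta-\lambda v(\mathfrak a)
\ \ge\ \bigl(s-\lambda w(\mathfrak a)\bigr)+\delta\Bigl(1-\frac56\cdot\frac{\lambda w(\mathfrak a)}{s}\Bigr)
\ \ge\ \mu+\frac{\delta}{6}.
$$
This proves $(*)$.

Now suppose that $E$ computes the minimal log discrepancy. Then $\mu\ge0$ by (b), and $(*)$ gives $\delta=0$. In other words, $A_E=\operatorname{ord}_E(xy)$.

Let $\mathfrak b$ be the ideal sheaf equal to $(xy)+\mathfrak m^{A_E}$ at $P$ and trivial elsewhere. Only divisors $G$ over $P$ have $\operatorname{ord}_G(\mathfrak b)>0$. Inequality (1) holds for every such divisor and all coordinates, so
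$$
\operatorname{ord}_G(\mathfrak b)\le\operatorname{ord}_G(xy)\le A_G .
$$
Both inequalities are equalities for $G=E$. Hence $\operatorname{lct}(\mathfrak b)=1$, and $E$ computes it. $\blacksquare$

## 4. Two complements

**Kawakita's theorem.** If $\delta(E)=0$, then (3) says that $v=w$, so $E=F$. Thus every divisor computing a nonnegative minimal log discrepancy at $P$ is monomial in suitable coordinates. Equivalently, it is obtained by a weighted blow-up.

Since (3) is linear in $v$ and $w$, Step 3 applies unchanged to formal products $\prod_j\mathfrak a_j^{\lambda_j}$ with $\lambda_j\ge 0$. This recovers [Ka, Theorem 1(i)] in full. By $(*)$, the same conclusion holds for every $E$ over $P$ with $a_E<\operatorname{mld}_P+\frac16$.

**Sharpness of $(*)$.** Take $X=\mathbb A^2$, $\mathfrak a=(y^2-x^3)$ and $\lambda=5/6$. The cusp has log canonical threshold $5/6$, and the minimal log discrepancy at the origin is $0$.

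Let $E_0$ be the last exceptional curve of the minimal log resolution. It is the monomial divisor with weights $(2,3)$. For $n\geq1$, let $E_n$ be obtained by blowing up the point where $E_{n-1}$ meets the strict transform of the cusp. Then
$$
A_{E_n}=5+n,\qquad \operatorname{ord}_{E_n}(\mathfrak a)=6+n,\qquad \operatorname{ord}_{E_n}(x)=2,\qquad\operatorname{ord}_{E_n}(y)=3 .
$$
An element of $\mathfrak m\setminus\mathfrak m^2$ has order $3$ along $E_n$ if its linear part is a multiple of $y$, and order $2$ otherwise. Hence $\delta(E_n)=n$. On the other hand,
$$
a_{E_n}=5+n-\tfrac56(6+n)=\tfrac n6 .
$$
So equality occurs in $(*)$ for every value of $\delta(E)$.
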